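\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Diameter in long-range percolation]{A short proof of the diameter asymptotic\\ in long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add to $\Z^d$ independent edges joining $x$ to $y$ with probability $|x-y|^{-s+o(1)}$, where $d<s<2d$. Biskup proved that the graph induced on a box of side $L$ has diameter $(\log L)^{\Delta+o(1)}$, with $\Delta:=1/\log_2(2d/s)$. We give a short, self-contained proof. The upper bound comes from one recursive inequality for an exponential moment of the distance in a dyadic cube, and the lower bound from one for the mean volume of a ball. When the connection probability is at least a constant times $|x-y|^{-s}$, the first recursion also shows that the diameter is $O((\log L)^\Delta)$.
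\end{abstract}

\maketitle

\section{Main result}

Let $q\colon\Z^d\to[0,\infty]$ be an even function. Form a random graph on $\Z^d$ by keeping all nearest-neighbor edges and joining every other pair $\{x,y\}$, independently, with probability $p_{xy}:=1-\e^{-q(x-y)}$. We assume throughout that
\begin{equation}\label{hyp}
\lim_{|x|\to\infty}\frac{\log q(x)}{\log|x|}=-s\qquad\text{for some }s\in(d,2d).
\end{equation}
This condition does not depend on the norm, so we take $|x|:=\max_i|x_i|$. Write $D(x,y)$ for the graph distance, and $D_S(x,y)$ for the distance in the subgraph induced on a set $S\subset\Z^d$. With $\Lambda_t:=[-t,t]^d\cap\Z^d$, the object of interest is the diameter
\[
D_L:=\max_{x,y\in\Lambda_L}D_{\Lambda_L}(x,y),\qquad L=1,2,\dots
\]
Its growth is governed by the exponent
\[
\Delta:=\frac1{\log_2(2d/s)}\in(1,\infty).
\]
The purpose of this note is to give a new proof of the main theorem of \cite{B11}.

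\begin{theorem}[Biskup]\label{thm-diam}
Assume \eqref{hyp}. Then for every $\epsilon>0$,
\[
\lim_{L\to\infty}\PP\bigl((\log L)^{\Delta-\epsilon}\le D_L\le(\log L)^{\Delta+\epsilon}\bigr)=1.
\]
\end{theorem}

The hard part is the upper bound, which must hold for all pairs of points, including those in regions with no long edges. In \cite{B11} such regions are handled by two families of scales, a recursive classification of blocks as good or bad, and a Peierls-type estimate for clusters of bad blocks. We instead show, by induction on the size of the box, that the distance between two \emph{fixed} points has an exponential tail beyond $(\log L)^{\Delta+o(1)}$. As $\Delta>1$, a union bound then covers all pairs, and the exceptional regions never have to be located.

The second theorem of \cite{B11}, on the balls $B(0,r):=\{x\colon D(0,x)\le r\}$, comes out along the way.

\begin{theorem}[Biskup]\label{thm-ball}
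Assume \eqref{hyp}. Then for every $\epsilon>0$,
\[
\lim_{r\to\infty}\PP\bigl(\Lambda_{\exp\{r^{1/\Delta-\epsilon}\}}\subset B(0,r)\subset\Lambda_{\exp\{r^{1/\Delta+\epsilon}\}}\bigr)=1.
\]
\end{theorem}

A different choice of parameters in the same induction gives a sharper bound, which to our knowledge is new.

\begin{theorem}\label{thm-sharp}
Assume \eqref{hyp} and $\liminf_{|x|\to\infty}|x|^sq(x)>0$. Then there is $K<\infty$ such that
\[
\lim_{L\to\infty}\PP\bigl(D_L\le K(\log L)^\Delta\bigr)=1.
\]
\end{theorem}

Section~\ref{sec2} describes earlier work and the ideas we take from it. Section~\ref{sec3} bounds the volume of balls. Section~\ref{sec4} deduces Theorem~\ref{thm-diam} from that bound and a moment estimate, which is proved in Section~\ref{sec5} together with Theorem~\ref{thm-sharp}. No outside result is used in these proofs.

\section{Related work}\label{sec2}

The diameter problem was posed by Benjamini and Berger \cite{BB}. For connection probabilities of order $|x-y|^{-s}$, distances are bounded when $s<d$ \cite{BKPS}, of order $\log L/\log\log L$ when $s=d$ \cite{CGS}, a power of $L$ when $s=2d$ \cite{DS,Bau}, and linear when $s>2d$ \cite{Ber}. For $d<s<2d$, polylogarithmic upper bounds are due to \cite{BB} and to Coppersmith, Gamarnik and Sviridenko \cite{CGS}. Biskup identified the exponent $\Delta$, first for typical distances \cite{B04} and then for the diameter \cite{B11}. A multiscale construction like that of \cite{B11} has recently been used for the frog model by Angel, Hermon and Shi \cite{AHS}.

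Our upper bound uses the basic step of \cite{BB,CGS,B04}: join neighborhoods of the two endpoints by one long edge, and repeat inside each neighborhood. The closest earlier formulation is the subadditivity inequality of Biskup and Lin \cite[Proposition~2.2]{BL}, carried over to $\Z^d$ by Biskup and Krieger \cite{BK}. As there, we confine paths to bounded regions to make the two halves independent. When the long edge is missing, those papers pay the full Euclidean or lattice distance. What we add is a recursive treatment of that case too, which allows the inequality to be iterated for exponential moments. Moment bounds are also the route to the diameter at $s=2d$ \cite{DS,Bau}.

Our lower bound is a streamlined form of the argument of Trapman \cite{Tra}, as adapted in \cite[Section~3]{B11} and, for scale-free percolation, by Lakis, Lengler, Petrova and Schiller \cite{LLPS}. The idea of cutting a path at a long edge is Trapman's. We run the induction directly on the mean volume of a ball, as Chatterjee and Dey \cite{CD} do in long-range first-passage percolation. Leaving some slack in the exponent then removes the need for polynomial corrections in the induction hypothesis.

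Biskup and Krieger \cite[Section~2.2]{BK} ask whether exceptional points cause sub-logarithmic corrections to the diameter. If $q(x)=b\|x\|^{-s}$ for some $b>0$ and some norm, then \cite[Theorem~1.1]{BL} gives $c>0$ such that $\PP(D(0,x)\ge c(\log|x|)^\Delta)\to1$ as $|x|\to\infty$. Together with Theorem~\ref{thm-sharp}, this shows that $D_L$ then has exact order $(\log L)^\Delta$, so any correction is a bounded factor.

\section{Volume growth}\label{sec3}

For integers $k\ge0$, let $V_k:=\E|B(0,k)|$ be the mean number of vertices within distance $k$ of the origin. The lower bound on the diameter rests on:

\begin{theorem}\label{thm-vol}
For each $\beta\in(1/\Delta,1)$ there is $a>0$ such that $V_k\le\e^{ak^\beta}$ for all $k\ge0$.
\end{theorem}

This will follow by induction from a single inequality.

\begin{lemma}\label{lem-cut}
For each $\sigma\in(d,s)$ there is $C<\infty$ such that, for all integers $k\ge1$ and all real $\rho\ge1$,
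\[
\E\bigl|B(0,k)\setminus\Lambda_{k\rho}\bigr|\le C\rho^{d-\sigma}\sum_{i+j=k-1}V_iV_j.
\]
\end{lemma}

We first record how these statements give the result on balls, which is not needed for Theorem~\ref{thm-diam}.

\begin{proof}[Proof of Theorem~\ref{thm-ball}]
We may assume $\epsilon<1/\Delta$. The left inclusion follows from the upper bound in Theorem~\ref{thm-diam} with $L:=\lfloor\exp\{r^{1/\Delta-\epsilon}\}\rfloor$, since $D_L\le r$ implies $\Lambda_L\subset B(0,r)$. For the right inclusion, take $k:=\lfloor r\rfloor$, $\rho:=k^{-1}\exp\{r^{1/\Delta+\epsilon}\}$, any $\sigma\in(d,s)$, and $\beta\in(1/\Delta,1)$ with $\beta<1/\Delta+\epsilon$. The inclusion fails with probability at most $Ck\rho^{d-\sigma}\e^{2ak^\beta}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-cut}]
By \eqref{hyp} there is $C$ such that $\sum_{|z|>\rho}p_{0z}\le C\rho^{d-\sigma}$ for all $\rho\ge1$. In particular, all balls are a.s.\ finite.

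Let $x\in B(0,k)\setminus\Lambda_{k\rho}$. A shortest path from $0$ to $x$ must contain a step $(u,v)$ with $|u-v|>\rho$. Hence, for some $i,j\ge0$ with $i+j=k-1$:
\begin{enumerate}
\item $D(0,u)=i$;
\item $v\notin B(0,i)$, $|u-v|>\rho$, and $\{u,v\}$ is an edge;
\item a path of at most $j$ edges joins $v$ to $x$ outside $B(0,i)$.
\end{enumerate}
Fix $i,j$ and count the triples $(u,v,x)$ satisfying (1)--(3). Condition on $B(0,i-1)=T$ and $B(0,i)=S$, where $T=\emptyset$ if $i=0$. This event depends only on the pairs that meet $T$. The pairs in (2) join $S\setminus T$ to $S^{\mathrm c}$ and those in (3) lie inside $S^{\mathrm c}$, so all of them remain independent with their original probabilities. The conditional mean number of triples is therefore at most $|S|\cdot C\rho^{d-\sigma}\cdot V_j$. Now take the expectation and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vol}]
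The condition on $\beta$ says that $d<2^{1-\beta}d<s$. Pick $\sigma\in(2^{1-\beta}d,s)$, so that $\theta:=2^{1-\beta}d/\sigma<1$. With $C$ as in Lemma~\ref{lem-cut}, choose $a$ so large that
\[
(3k)^d+Ck\le\e^{(1-\theta)ak^\beta},\qquad k\ge1.
\]
We have $V_0=1$. Let $k\ge1$, assume the claim for all smaller indices, and define $\rho\ge1$ by $\rho^\sigma:=\exp\{2^{1-\beta}ak^\beta\}$. By concavity of $t\mapsto t^\beta$, we have $V_iV_j\le\rho^\sigma$ whenever $i+j=k-1$. As $|\Lambda_{k\rho}|\le(3k\rho)^d$ and $\rho^d=\e^{\theta ak^\beta}$, Lemma~\ref{lem-cut} gives
\[
V_k\le\bigl((3k)^d+Ck\bigr)\rho^d\le\e^{ak^\beta}.\qedhere
\]
\end{proof}

\section{Diameter control}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm-diam}, lower bound]
Let $k:=\lfloor(\log L)^{\Delta-\epsilon}\rfloor$ and pick $\beta\in(1/\Delta,1)$ with $\beta(\Delta-\epsilon)<1$. If $D_L\le k$, then $\Lambda_L\subset B(0,k)$. By Markov's inequality and Theorem~\ref{thm-vol},
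\[
\PP(D_L\le k)\le\frac{V_k}{|\Lambda_L|}\le L^{-d+o(1)}.\qedhere
\]
\end{proof}

For the upper bound, call any translate of $\{1,\dots,2^n\}^d$ in $\Z^d$ an \emph{$n$-cube}. Given $\lambda>0$ and an $n$-cube $Q$, set
\[
M_n:=\max_{x,y\in Q}\E\,\e^{\lambda D_Q(x,y)}.
\]
By translation invariance, $M_n$ does not depend on the choice of $Q$. Note that the maximum is outside the expectation. All we need is:

\begin{proposition}\label{prop}
For each $\alpha>\Delta$ there is $\lambda>0$ such that $M_n\le\e^{n^\alpha}$ for all $n\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-diam}, upper bound]
Define $n$ by $L<2^n\le2L$. The $n$-cubes placed in the corners of $\Lambda_L$ cover $\Lambda_L$, and each of them contains the origin. Hence $\E\,\e^{\lambda D_{\Lambda_L}(0,x)}\le M_n$ for all $x\in\Lambda_L$. Since $D_L\le2\max_xD_{\Lambda_L}(0,x)$, a union bound and Markov's inequality yield
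\begin{equation}\label{union}
\PP(D_L>t)\le(2L+1)^d\,M_n\,\e^{-\lambda t/2}.
\end{equation}
Take $\alpha:=\Delta+\epsilon/2$, $\lambda$ as in Proposition~\ref{prop}, and $t:=(\log L)^{\Delta+\epsilon}$. Because $\alpha>1$, we have $(2L+1)^dM_n=\exp\{O((\log L)^\alpha)\}$. So the right-hand side of \eqref{union} tends to zero.
\end{proof}

\section{Bounding the moments}\label{sec5}

It remains to prove Proposition~\ref{prop}. For $m<n$, an $n$-cube splits in a unique way into $m$-cubes, which we call its \emph{$m$-subcubes}. Let $\pi_{m,n}$ be the maximum, over pairs of distinct $m$-subcubes, of the probability that no edge joins them.

To connect two points of an $n$-cube, we look for an edge between their $m$-subcubes. If there is none, a lattice path would cost a factor as large as $\e^{\lambda d2^n}$, which $\pi_{m,n}$ cannot offset for the values of $m$ we need. So we pass through the center of the cube and apply the induction hypothesis on both sides.

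\begin{lemma}\label{lem-rec}
For all $\lambda>0$ and $1\le m<n$,
\[
M_n\le\max\Bigl\{M_{n-1},\ \e^{\lambda d}\bigl(M_m^2+\pi_{m,n}M_{n-1}^2\bigr)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $Q:=\{1,\dots,2^n\}^d$ and $x,y\in Q$. Let $X\subset X'$ be the $m$-subcube and the $(n-1)$-subcube containing $x$, and define $Y\subset Y'$ likewise for $y$. If $X'=Y'$, then $D_Q(x,y)\le D_{X'}(x,y)$ and so $\E\,\e^{\lambda D_Q(x,y)}\le M_{n-1}$.

Otherwise $X'$ and $Y'$ are disjoint. Condition on the edges between $X$ and $Y$. The graphs induced on $X'$ and $Y'$ are independent of this conditioning and of each other.

If some edge joins $X$ to $Y$, let $(u,v)\in X\times Y$ be the first one in a fixed order. Then
\[
D_Q(x,y)\le D_X(x,u)+1+D_Y(v,y),
\]
so the conditional expectation of $\e^{\lambda D_Q(x,y)}$ is at most $\e^\lambda M_m^2$.

If no edge joins $X$ to $Y$, which has probability at most $\pi_{m,n}$, let $u\in X'$ and $v\in Y'$ be the corners of these cubes that lie in the central block $\{2^{n-1},2^{n-1}+1\}^d$. They are joined inside this block by at most $d$ lattice edges. Hence
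\[
D_Q(x,y)\le D_{X'}(x,u)+d+D_{Y'}(v,y),
\]
and the conditional expectation is at most $\e^{\lambda d}M_{n-1}^2$. Adding the two contributions proves the claim.
\end{proof}

\begin{lemma}\label{lem-pi}
Suppose that $q(z)\ge c|z|^{-\tau}$ for all $|z|>R$, where $c,\tau,R>0$. Then for all sufficiently large $m$ and all $n>m$,
\[
\pi_{m,n}\le\exp\bigl\{-\tfrac c2\,2^{2dm-\tau n}\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be distinct $m$-subcubes of an $n$-cube. Once $2^{dm}\ge2(2R+1)^d$, at least half of the $2^{2dm}$ pairs $(u,v)\in X\times Y$ satisfy $R<|u-v|\le2^n$. These pairs are independent, and each fails to be an edge with probability at most $\exp\{-c2^{-\tau n}\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Since $2(\frac s{2d})^\Delta=1$ and $\alpha>\Delta$, there is $\gamma\in(\frac s{2d},1)$ with $2\gamma^\alpha<1$. Put
\[
f(n):=n^\alpha,\qquad m=m(n):=\lceil\gamma n\rceil.
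\]
Then $f(n)-2f(m)\to\infty$. By \eqref{hyp}, Lemma~\ref{lem-pi} applies with any $\tau\in(s,2d\gamma)$, and it shows that $\pi_{m,n}\e^{f(n)}\to0$. Hence there is $n_0\ge1$ such that
\begin{equation}\label{key}
1\le m<n\quad\text{and}\quad\e^{2f(m)}+\pi_{m,n}\,\e^{2f(n)}\le\e^{f(n)-1}\qquad\text{for all }n>n_0.
\end{equation}
This condition does not involve $\lambda$, so we are free to set $\lambda:=1/(d2^{n_0})$.

We show by induction that $M_n\le\e^{f(n)}$. For $1\le n\le n_0$, the lattice edges give $D_Q(x,y)\le d2^n\le1/\lambda$ in any $n$-cube $Q$, and so $M_n\le\e\le\e^{f(n)}$. For $n>n_0$, the induction hypothesis gives $M_m\le\e^{f(m)}$ and $M_{n-1}\le\e^{f(n)}$. As $\lambda d\le1$, Lemma~\ref{lem-rec} and \eqref{key} yield $M_n\le\e^{f(n)}$.
\end{proof}

This completes the proof of Theorem~\ref{thm-diam}. The induction just given works for any nondecreasing $f\ge1$ and any $m(n)$ that satisfy \eqref{key}, and a more careful choice gives the sharper bound.

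\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Now let $\gamma:=\frac s{2d}$ and
\[
f(n):=n^\Delta-n^{\Delta-1/4}+1,\qquad m:=\lceil\gamma n+\sqrt n\,\rceil.
\]
The function $f$ is nondecreasing, with $1\le f(n)\le n^\Delta$ for $n\ge1$. Using $2\gamma^\Delta=1$ and $m=\gamma n(1+O(n^{-1/2}))$, we get
\[
f(n)-2f(m)=(\gamma^{-1/4}-1)\,n^{\Delta-1/4}+O(n^{\Delta-1/2})\longrightarrow\infty.
\]
Lemma~\ref{lem-pi} with $\tau:=s$ gives $\pi_{m,n}\le\exp\{-\frac c2\,2^{2d\sqrt n}\}$ for large $n$, so again $\pi_{m,n}\e^{f(n)}\to0$. Thus \eqref{key} holds for some $n_0$, and the induction yields $\lambda>0$ such that $M_n\le\e^{n^\Delta}$ for all $n\ge1$. The claim follows from \eqref{union} with $t:=K(\log L)^\Delta$ and $K$ large.
\end{proof}

\end{document}
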